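\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Sal}{\mathcal{S}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\mac}[1]{#1^{\langle 2\rangle}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ima}{Im}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Rulings, relative nullity and regular\\ extensions
of infinitesimal bendings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Jimenez proved that an infinitesimal bending of a submanifold
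$f\colon M^n\to\R^{n+p}$ extends locally to a larger submanifold, possibly
with singularities, unless $f$ has rulings of dimension at least $n-2p$. For
$p\leq 5$ they showed that either the relative nullity is at least $n-2p$ or
the rulings have dimension at least $n-2p+3$. We prove this finer alternative
in every codimension. We also prove it without singularities, after adding
to the bending, if necessary, a normal field orthogonal to the first normal
spaces. In addition, we show that the relative nullity of a genuinely
infinitesimally bendable submanifold is at least
$n-\frac{\sqrt2}{3}p^{3/2}-O(p)$, that the term of order $p^{3/2}$ is optimal,
and that the bound $n-2p$ for the nullity fails for every $p\geq 6$. Finally,
we give a result for compact submanifolds in any codimension $p<n/2$.
\end{abstract}

Let $f\colon M^n\to\R^{n+p}$ be an isometric immersion. A smooth map
$\tau\colon M^n\to\R^{n+p}$ is an \emph{infinitesimal bending} of $f$ if
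\begin{equation}\label{bend}
\<f_*X,\tau_*X\>=0\quad\mbox{for all}\;\;X\in TM,
\end{equation}
so that the metric induced by $f+t\tau$ is stationary at $t=0$. The
hypersurfaces with nontrivial infinitesimal bendings were described by Dajczer
and Vlachos \cite{DV}, following Sbrana. Conditions for rigidity in higher
codimension are due to Dajczer and Rodr\'iguez \cite{DR}.

For $p\geq 2$, a bending may just be the restriction of a bending of a larger
submanifold. To discard these, Dajczer and Jimenez \cite{DJ} introduced the
following notions. A \emph{singular extension} of $f$ is a smooth map
$F\colon\tilde M^{n+\ell}\to\R^{n+p}$, $0<\ell<p$, on a manifold in which
$M^n$ is embedded, that agrees with $f$ on $M^n$ and is an immersion away from
$M^n$. The bending $\tau$ \emph{extends in the singular sense} if, for some such
$F$, it is the restriction of a smooth map $\tilde\tau$ on $\tilde M$ that
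satisfies \eqref{bend} with respect to $F$. It is \emph{genuine} if this
happens on no open subset.

We call $f$ \emph{$r$-ruled} if $M^n$ has a foliation of dimension $r$ whose
leaves $f$ maps onto open subsets of affine subspaces. We write $\alpha$ for
the second fundamental form, $\nu$ for the dimension of its kernel (the
\emph{index of relative nullity}), $N_1$ for the span of its values (the
\emph{first normal space}), and $N_1^\perp$ for the orthogonal complement of
$N_1$ in the normal space. Where $\nu$ is constant, $f$ is $\nu$-ruled.

The main theorem of \cite{DJ} states that, if $n>2p\geq 4$, then along each
component of an open dense subset either $\tau$ extends in the singular sense
or $f$ is $r$-ruled with $r\geq n-2p$. If $\tau$ is genuine and $p\leq 5$, it
is also shown there that $\nu\geq n-2p$ or $r\geq n-2p+3$. The singularities
come from a result of Florit and Guimar\~aes \cite{FG}, and the restriction on
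$p$ comes from a lemma on flat bilinear forms that is false for $p\geq 6$; see
\cite{DF2}. The same two limitations occur for pairs of isometric immersions.
There, the theory of Dajczer and Florit \cite{DF1} has no singularities but
needs one of the codimensions to be small, whereas \cite{FG} covers all
codimensions by admitting singularities. Our first result deals with both
limitations at once.

We say that $\tau$ \emph{extends linearly} if there are smooth maps
$\eta,\xi\colon M^n\to\R^{n+p}$, with $\eta$ nowhere tangent to $f$, such that
$$
F(x,t)=f(x)+t\eta(x)\quad\mbox{and}\quad\tilde\tau(x,t)=\tau(x)+t\xi(x)
$$
satisfy \eqref{bend}. Then $F$ is an immersion in a neighborhood of
$M^n\times\{0\}$, so the extension has no singularities. Recall also that
every section of $N_1^\perp$ is an infinitesimal bending.

\begin{theorem}\label{main}
Let $\tau$ be an infinitesimal bending of an isometric immersion
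$f\colon M^n\to\R^{n+p}$, $n>2p\geq 4$. There is an open dense subset of $M^n$
on each of whose connected components one of the following holds:
\begin{itemize}
\item[(i)] $\tau$ extends linearly.
\item[(ii)] $f$ is ruled by leaves of relative nullity and $\nu\geq n-2p$.
\item[(iii)] $f$ is $r$-ruled with $r\geq n-2p+3$.
\item[(iv)] $N_1$ is a nonparallel subbundle of the normal bundle, $\tau$
extends in the singular sense, and $\tau+\delta$ extends linearly for some
$\delta\in\Gamma(N_1^\perp)$.
\end{itemize}
\end{theorem}

Case $(iv)$ cannot occur if $N_1$ is the whole normal bundle. Theorem
\ref{main} contains both results of \cite{DJ} quoted above, and it frees the
second one from the restriction $p\leq 5$.

\begin{corollary}\label{cor}
Let $f\colon M^n\to\R^{n+p}$, $n>2p\geq 4$, admit a genuine infinitesimal
bending. Then on each connected component of an open dense subset either
$\nu\geq n-2p$ or $f$ is $r$-ruled with $r\geq n-2p+3$.
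\end{corollary}

It is natural to ask whether $\nu\geq n-2p$ always holds and, if not, how small
$\nu$ can be. Write an integer $u\geq 0$ as $u=\binom{k+1}{2}+j$ with
$0\leq j\leq k$, and set
\begin{equation}\label{macdef}
\mac{u}=\binom{k+2}{3}+\binom{j+1}{2}=\frac{\sqrt2}{3}\,u^{3/2}+O(u).
\end{equation}
The next result involves neither singularities nor the correction $\delta$.

\begin{theorem}\label{nullity}
Let $\tau$ be an infinitesimal bending of an isometric immersion
$f\colon M^n\to\R^{n+p}$, $p\geq 2$. Then on each connected component of an
open dense subset either $\tau$ extends linearly or
$$
\nu\geq n-\mac{p}-3p.
$$
\end{theorem}

The estimates in Theorem \ref{main} cannot be improved, and the one in Theorem
\ref{nullity} is optimal up to the linear term.

\begin{theorem}\label{sharp}
In each of the following cases there is an isometric immersion
$f\colon M^n\to\R^{n+p}$ with an infinitesimal bending $\tau$ as described.
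\begin{itemize}
\item[(a)] For $n>2p\geq 4$: $\tau$ is genuine, $\nu=n-2p$, and $f$ is nowhere
$r$-ruled with $r>n-2p$.
\item[(b)] For $p\geq 4$ and $n\geq 4p-5$: $\tau$ nowhere extends linearly,
$N_1^\perp=0$, $\nu<n-2p$, and $f$ is nowhere $r$-ruled with $r>n-2p+3$.
\item[(c)] For $p\geq 2$ and $n\geq\mac{p}+d$, where $d$ is the least positive
integer with $\binom{d+1}{2}\geq p$: $\tau$ is genuine and $\nu=n-\mac{p}-d$.
If $p\geq 6$, then $\nu<n-2p$.
\end{itemize}
\end{theorem}

Three questions remain open. We do not know whether in case $(iv)$ the bending
$\tau$ itself extends without singularities. The bendings in $(b)$ have
nonlinear extensions, so they do not show that the number $3$ is optimal in
Corollary \ref{cor}; for $p\geq 6$ the optimal number lies between $3$ and $9$
by Remark \ref{nine}. Finally, we do not know whether a genuine bending forces
$\nu\geq n-2p$ when $3\leq p\leq 5$.

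Compact submanifolds were treated in \cite{DJ} for $p=2$. The following result
is less precise in that codimension, but holds in all the others. It is the
infinitesimal counterpart of Theorem 1 in \cite{FG}.

\begin{theorem}\label{compact}
Let $\tau$ be an infinitesimal bending of an isometric immersion
$f\colon M^n\to\R^{n+p}$, $n>2p\geq 4$, of a compact manifold. Then on each
connected component $U$ of an open dense subset either $\tau$ extends in the
singular sense, or $f$ is $r$-ruled with $r\geq n-2p+3$, or $f(U)$ lies in an
affine hyperplane and $\nu=n-2p+2$.
\end{theorem}

We regard $(f,\tau)$ as an immersion on which an indefinite metric vanishes.
The main new step is Proposition \ref{chords}. The chords joining two points
whose affine tangent spaces meet at a generic point either provide an extension
without singularities or run inside the submanifold. The map used there is
classical in the study of tangential varieties; see \cite{La}. The form
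$\varphi$ below is modeled on those of \cite{DF1}, \cite{FG} and \cite{DJ}, and
the tensor $\kappa$ on one in \cite{DF1}. The examples in $(c)$ are a geometric
realization of Stanley's construction of nonunimodal Gorenstein $h$-vectors
\cite{St}, whose asymptotic optimality in that algebraic setting was proved in
\cite{MNZ}.

\section{The associated null immersion}

Let $\V$ be a finite dimensional real vector space with a nondegenerate
symmetric bilinear form $\<\,,\,\>$. A subspace is \emph{null} if the form
vanishes on it, and a smooth map $G\colon M^m\to\V$ is \emph{null} if all the
subspaces $G_*T_xM$ are null. In local coordinates, $\<G_{ij},G_k\>$ is then
symmetric in $i,j$ and skew-symmetric in $j,k$. Hence
\begin{equation}\label{second}
\<G_{ij},G_k\>=0.
\end{equation}

Let $G$ be a null immersion and write $\dim\V=2m+c$. We identify $TM$ with the
subbundle $T=G_*TM$ of $M\times\V$, and denote by $\pa_X$ the derivative of
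$\V$-valued functions. A null subbundle $K\supset T$ of $M\times\V$ is
\emph{admissible} if $\pa_Xv\in K^\perp$ for all $X\in T$ and $v\in\Gamma(K)$.
In this case we have the tensor
$$
\varphi\colon T\times K\to K^\perp/K,\qquad\varphi(X,v)=\pa_Xv\bmod K.
$$
The bundle $K^\perp/K$ has rank $c-2\rank(K/T)$ and inherits a nondegenerate
metric. Since $\<\pa_Xv,\pa_Yw\>=-\<\pa_Y\pa_Xv,w\>$ and
$\<\pa_{[X,Y]}v,w\>=0$, the form $\varphi$ is \emph{flat}, that is,
$$
\<\varphi(X,v),\varphi(Y,w)\>=\<\varphi(Y,v),\varphi(X,w)\>.
$$

By \eqref{second}, the bundle $T$ itself is admissible. Its form is symmetric
and will be denoted by
$$
\theta\colon T\times T\to W=T^\perp/T.
$$
We write $\Sal(\theta)$ for the span of its values, $\Nul(\theta)$ for its
kernel, and $\theta_Y=\theta(Y,\cdot)$, and similarly for other bilinear forms.
If $\zeta$ is a nowhere vanishing section of $\Sal(\theta)^\perp\subset W$ with
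$\<\zeta,\zeta\>=0$, then the preimage $K_\zeta\subset T^\perp$ of $\R\zeta$ is
admissible. Indeed, a lift $v$ of $\zeta$ satisfies $\<\pa_Xv,v\>=0$ and
$\<\pa_Xv,Y\>=-\<v,\pa_XY\>=0$ for $Y\in\Gamma(T)$.

A smooth map $\lambda$ from an open subset of $M$ into $\V$ is an
\emph{extension field} of $G$ if $(x,t)\mapsto G(x)+t\lambda(x)$ is null. This
is the case if at each point $T$, $\lambda$ and all the $\pa_X\lambda$ lie in
one null subspace. By \eqref{second}, an extension field is orthogonal to the
first and second derivatives of $G$. We call $G$ \emph{maximal} if all its
extension fields, on all open subsets, are sections of $T$.

Now let $\tau$ be an infinitesimal bending of $f\colon M^n\to\R^{n+p}$. Endow
$\V=\R^{n+p}\oplus\R^{n+p}$ with the form
$$
\<(a,b),(a',b')\>=\<a,b'\>+\<b,a'\>,
$$
and let $\pi$ be the projection onto the first summand. Condition \eqref{bend}
says that $G=(f,\tau)$ is a null immersion, with $c=2p$. The bending extends
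linearly if and only if $G$ has an extension field $\lambda$ with $\pi\lambda$
nowhere tangent to $f$. Notice that $\Nul(\theta)$ is contained in the relative
nullity of $f$, and that rulings of $G$ are rulings of $f$.

\begin{lemma}\label{vertical}
Let $\lambda\in\V$ be orthogonal to the first and second derivatives of
$G=(f,\tau)$ at $x$. If $\pi\lambda\in f_*T_xM$, then
$\lambda\in T_x\oplus(0\oplus N_1^\perp(x))$.
\end{lemma}

\begin{proof}
Subtracting a vector of $T_x$, we may assume that $\lambda=(0,\mu)$. Then $\mu$
is orthogonal to the first and second derivatives of $f$.
\end{proof}

\section{Flat bilinear forms}

Given a bilinear form $\varphi\colon V\times U\to W$, a vector $Y\in V$ is
\emph{regular} if $\varphi_Y$ has the largest possible rank. Regular vectors
form an open dense subset of $V$. The next fact is due to Moore \cite{Mo}.

\begin{lemma}\label{moore}
If $\varphi$ is flat and $Y$ is regular, then
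$\varphi(V,\ker\varphi_Y)\subset\Ima\varphi_Y\cap(\Ima\varphi_Y)^\perp$.
\end{lemma}

\begin{corollary}\label{kernel}
Let $K$ be admissible for a null immersion $G$, and let $Y$ be a vector field
that is regular for $\varphi$ at every point. Then every section of
$\ker\varphi_Y$ is an extension field.
\end{corollary}

\begin{proof}
The preimage in $K^\perp$ of $\Ima\varphi_Y\cap(\Ima\varphi_Y)^\perp$ is null.
It contains $K$ and the derivatives of the section.
\end{proof}

Let $V$ and $H$ be finite dimensional vector spaces. For a subspace
$L\subset S^2V^*\otimes H$ set
$$
L^{(1)}=\{c\in S^3V^*\otimes H:c(X,\cdot,\cdot)\in L\;\;
\mbox{for all}\;\;X\in V\}.
$$
Macaulay's theorem \cite{Ma} (see also \cite{St}) states that a graded quotient
$A$ of a polynomial ring satisfies $\dim A_3\leq\mac{(\dim A_2)}$. If $H=\R$,
then applying it to the quotient of the symmetric algebra of $V$ by the ideal
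generated by the annihilator of $L$ gives $\dim L^{(1)}\leq\mac{(\dim L)}$.
Equality is attained. In fact, for $u=\binom{k+1}{2}+j$ as in \eqref{macdef},
let $P_i^s$ be the space of forms of degree $s$ in $x_1,\dots,x_i$ and set
\begin{equation}\label{lex}
L_u=P_k^2\oplus x_{k+1}P_j^1,\qquad C_u=P_k^3\oplus x_{k+1}P_j^2.
\end{equation}
Then $\dim L_u=u$, $\dim C_u=\mac{u}$, and the partial derivatives of the
elements of $C_u$ span $L_u$. Taking the sum of two such spaces in disjoint
sets of variables, we obtain
\begin{equation}\label{super}
\mac{a}+\mac{b}\leq\mac{(a+b)}.
\end{equation}
Notice that $\mac{u}=u$ for $u\leq 2$, and that $\mac{u}-u$ is nondecreasing by
\eqref{super}.

\begin{lemma}\label{macaulay}
Any subspace $L\subset S^2V^*\otimes H$ satisfies
$\dim L^{(1)}\leq\mac{(\dim L)}$.
\end{lemma}

\begin{proof}
Write $H=H'\oplus\R$. Let $L'=L\cap(S^2V^*\otimes H')$, and let $L''$ be the
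projection of $L$ to $S^2V^*$. The projection to $S^3V^*$ maps $L^{(1)}$ into
$(L'')^{(1)}$ with kernel $(L')^{(1)}$. Since $\dim L=\dim L'+\dim L''$, the
result follows from \eqref{super} by induction on $\dim H$.
\end{proof}

\begin{lemma}\label{nondeg}
Let $\theta\colon V\times V\to W$ be symmetric and flat, with $\Sal(\theta)$
nondegenerate of dimension $h$. Let $\rho$ be the rank of $\theta_Y$ for $Y$
regular. Then there is an integer $0\leq u\leq\min\{h/2,h-\rho\}$ such that
$$
\dim V-\dim\Nul(\theta)\leq\rho+\mac{u}.
$$
In particular, if $\rho\geq\dim W-2$ then $\dim\Nul(\theta)\geq\dim V-\dim W$.
\end{lemma}

\begin{proof}
The subspace $U=\Ima\theta_Y\cap(\Ima\theta_Y)^\perp$ of $\Sal(\theta)$ is null
and orthogonal to $\Ima\theta_Y$, so $u=\dim U\leq\min\{h/2,h-\rho\}$. For
$S\in\ker\theta_Y$, flatness shows that
$$
c_S(X_1,X_2,X_3)=\<\theta(S,X_1),\theta(X_2,X_3)\>
$$
is symmetric. By Lemma \ref{moore} we have $c_S\in L^{(1)}$, where
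$L=\{\<\zeta,\theta\>:\zeta\in U\}$. Since $\Sal(\theta)$ is nondegenerate,
$c_S=0$ only if $S\in\Nul(\theta)$. Hence $\Nul(\theta)$ has codimension at
most $\mac{u}$ in $\ker\theta_Y$. If $\rho\geq\dim W-2$, then $u\leq 2$ and
$\rho+\mac{u}=\rho+u\leq h$.
\end{proof}

\section{The local results}

To prove Theorems \ref{main}, \ref{nullity} and \ref{compact} it suffices to
find, inside any nonempty open subset, a nonempty open subset where one of the
alternatives holds. Indeed, a maximal disjoint family of connected open sets of
this kind has dense union. Thus we may \emph{shrink} $M$, that is, replace it
by a nonempty connected open subset. In this way we assume that immersions are
embeddings, that the kernels and images of the tensors considered have constant
rank, and that there are vector fields regular for finitely many given forms.

\begin{lemma}\label{ruling}
Let $G\colon M^m\to\V$ be an embedding into a vector space, let $D\subset T$ be
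a subbundle of rank $r$, and let $\mathcal O$ be a nonempty open subset of the
total space of $D$. Assume that there is $\epsilon>0$ such that
$G(x)+tS\in G(M)$ for all $(x,S)\in\mathcal O$ and $0<t<\epsilon$. Then $G$ is
$r$-ruled on a nonempty open subset.
\end{lemma}

\begin{proof}
Take $(x_0,S_0)\in\mathcal O$ and a submanifold $\Sigma^{m-r}$ through $x_0$
transversal to $D$. The map $(x,S)\mapsto G(x)+S$, defined on the
$m$-dimensional manifold $D|_\Sigma$, is an immersion at $(x_0,0)$, and hence
at $(x_0,tS_0)$ for small $t>0$. Near the latter point it takes values in
$G(M)$. So it parametrizes an open subset of $G(M)$, and it is affine on the
fibers.
\end{proof}

Singular extensions enter only through the following result of \cite{FG}, in
the form stated in \cite{DJ}.

\begin{proposition}\label{FG}
Let $f\colon M^n\to\R^{n+p}$ be an isometric immersion and $D$ a tangent
distribution of rank $r>0$. Suppose that for no local section $Z$ of $D$ the
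map $f+tf_*Z$ is a singular extension near $t=0$. Then $f$ is $r$-ruled on each
connected component of an open dense subset.
\end{proposition}

\begin{corollary}\label{singular}
Let $K$ be admissible for $G=(f,\tau)$, let $Y$ be a regular vector field for
$\varphi$, and assume that $\pi(\ker\varphi_Y)$ has constant rank $r>0$. Then
there is a nonempty open subset on which $\tau$ extends in the singular sense
or $f$ is $r$-ruled.
\end{corollary}

\begin{proof}
By Corollary \ref{kernel}, any local section of $\pi(\ker\varphi_Y)$ is of the
form $\pi\lambda$ for an extension field $\lambda$. If some $\pi\lambda$ is not
tangent to $f$, then $\tau$ extends linearly on an open subset. If some
$f+t\pi\lambda$ is a singular extension, then $G+t\lambda$ extends $\tau$ in
the singular sense. Otherwise Proposition \ref{FG} applies.
\end{proof}

\subsection{The first local result}

We fix an auxiliary Euclidean norm $|\cdot|$ on $\V$. The next result replaces
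Proposition \ref{FG} when singularities are not allowed.

\begin{proposition}\label{chords}
Let $G\colon M^m\to\V$ be a maximal null immersion, and let $(x_0,Y_0)\in TM$
be a point at which $\rank\theta_Y$ attains its maximum $\rho$ over $TM$. Then
there are a neighborhood $\mathcal T$ of $(x_0,Y_0)$ in $TM$ and $\epsilon>0$
such that
$$
G(x)+S\in G(M)\quad\mbox{whenever}\quad(x,Y)\in\mathcal T,\;\;
S\in\ker\theta_Y,\;\;|S|\leq\epsilon.
$$
\end{proposition}

\begin{proof}
We may assume that $\rho<m$. Define $g,\Phi\colon TM\to\V$ by $g(x,Y)=G(x)$ and
$\Phi(x,Y)=G(x)+Y$. The pair $(g,\Phi)$ is an immersion, and the image of its
differential at $(x,Y)$ is
\begin{equation}\label{image}
\{(X,v)\in T_x\times T_x^\perp:\;v\bmod T_x=\theta(X,Y)\}.
\end{equation}
Therefore
\begin{equation}\label{between}
T_x\subset\Ima\Phi_*\subset T_x^\perp,
\end{equation}
the rank of $\Phi$ is $m+\rank\theta_Y$, and $g_*$ maps $\ker\Phi_*$
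isomorphically onto $\ker\theta_Y$. Near $(x_0,Y_0)$ the rank of $\Phi$ is
constant. Hence there are coordinates $(z,y)\in A\times B$ on $TM$, where
$A\subset\R^{m+\rho}$ and $B\subset\R^{m-\rho}$ are balls centered at the
origin, in which $\Phi=\Phi(z)$ is an immersion of $A$.

On $\mathcal W=A\times B\times B$, with coordinates $(z,y,y')$, consider
$$
g=g(z,y),\quad g'=g(z,y'),\quad Y=\Phi-g,\quad Y'=\Phi-g',\quad
\lambda=g'-g=Y-Y'.
$$
Let $T$ and $T'$ be the tangent spaces of $G$ at the base points of $(z,y)$ and
$(z,y')$. Then $Y\in T$ and $Y'\in T'$.
\medskip

\noindent\emph{Step 1: the chord $\lambda$ lies in $T$.} Since $\Ima\Phi_*$
depends only on $z$, we obtain from \eqref{between} that $T'\subset T^\perp$.
Thus $T+T'$ is null. It contains $\lambda=Y-Y'$ as well as all first
derivatives of $\lambda=g'-g$. The map $\mathcal W\to M$ that sends $(z,y,y')$
to the base point of $(z,y)$ is a submersion, and by the above the composition
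of $\lambda$ with any of its local sections is an extension field. There is
such a section through any point of $\mathcal W$, so maximality gives
$\lambda\in T$ everywhere.
\medskip

\noindent\emph{Step 2: there is a smooth vector field $\mathcal X$ on
$\mathcal W$ that vanishes on the diagonal $\{y=y'\}$ and satisfies}
\begin{equation}\label{field}
\pa_{\mathcal X}g=\lambda,\qquad\pa_{\mathcal X}g'=0.
\end{equation}
Since $TM\to M$ is a submersion, there is a vector field $(a,b)$ on $A\times B$
along which the derivative of $g$ is $Y$. On $\mathcal W$ set
$$
\Xi=(a(z,y),b(z,y),b(z,y))\quad\mbox{and}\quad v=\pa_\Xi g'-Y'.
$$
Then $\pa_\Xi g=Y$ and $v\in T'$, and $v$ vanishes on the diagonal. Moreover,
$$
\pa_\Xi\lambda=v+Y'-Y=v-\lambda.
$$
By Step 1, $\lambda$ is a section of $T$ over $\mathcal W$. So the left hand
side equals $\theta(Y,\lambda)$ modulo $T$, and hence
$v\bmod T=\theta(\lambda,Y)$. It follows from \eqref{image} that $(\lambda,v)$
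is the image under $(g,\Phi)_*$ of a unique vector at $(z,y)$. Since $v\in T'$,
also $(0,v)$ is the image of a unique vector at $(z,y')$. Both vectors depend
smoothly on $(z,y,y')$ and vanish on the diagonal. They have the same
$z$-component, because $\Phi$ is an immersion of $A$ and sends both to $v$.
Together they define $\mathcal X$.
\medskip

\noindent\emph{Step 3: conclusion.} The maps $y\mapsto g(z,y)$ are immersions.
Thus, after making $A$ and $B$ smaller, there is a constant $C$ with
$|y-y'|\leq C|\lambda|$ and $|\mathcal X|\leq C|y-y'|$ on $\mathcal W$, and the
base points lie in a compact subset $M_0\subset M$. Hence the vector field
$-\mathcal X/|\lambda|$ is smooth and bounded away from the diagonal. By
\eqref{field}, along its integral curves $g'$ is fixed, while $g$ moves with
unit speed on a straight line away from $g'$. In particular, these curves do
not approach the diagonal. Therefore there are smaller balls $A_0$, $B_0$ and
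$\epsilon>0$ such that every integral curve starting at a point of
$A_0\times B_0\times B_0$ off the diagonal is defined on $[0,\epsilon]$. At
such a point we get
$$
g-s\lambda/|\lambda|\in G(M_0)\quad\mbox{for}\;\;0\leq s\leq\epsilon.
$$
Now let $y'\to y$. According to the direction of approach,
$-\lambda/|\lambda|$ tends to any prescribed unit vector of $\ker\theta_Y$.
Since $G(M_0)$ is closed, the result holds for $\mathcal T=A_0\times B_0$.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $G\colon M^m\to\V$ be a maximal null immersion, where $\dim\V=2m+c$ and
$m>c$. Then there is a nonempty open subset on which either
$\dim\Nul(\theta)\geq m-c$ or $G$ is $r$-ruled with $r\geq m-c+3$.
\end{proposition}

\begin{proof}
Shrink $M$ so that the rank $\rho$ of $\theta_Y$ for $Y$ regular and the rank
of $\Omega=\Sal(\theta)\cap\Sal(\theta)^\perp$ are constant. By Proposition
\ref{chords} and Lemma \ref{ruling}, $G$ is $(m-\rho)$-ruled on an open subset.
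So we may assume that $\rho\geq c-2$. If $\Omega=0$, then Lemma \ref{nondeg}
gives $\dim\Nul(\theta)\geq m-c$.

Otherwise, take a nowhere vanishing local section $\zeta$ of $\Omega$, and let
$\varphi$ be the form of $K_\zeta$. Let $Y$ be a vector field regular for both
$\theta$ and $\varphi$. By Corollary \ref{kernel} and maximality,
$E=\ker\varphi_Y$ lies in $T$. We have
$$
\dim E\geq(m+1)-(c-2)=m-c+3.
$$
Since $\theta_Y(E)\subset\R\zeta$, we also have
$\dim E\leq 1+m-\rho\leq m-c+3$. Hence equality holds and $\varphi_Y$ is onto.
Then Lemma \ref{moore} gives $\varphi(T,E)=0$, that is,
$$
\theta(S,X)=b(S,X)\zeta\quad\mbox{for}\;\;S\in E,\;X\in T,
$$
where $b$ is a real bilinear form. We may assume that $b$ has constant rank. If
this rank is at most one, then $\dim\Nul(\theta)\geq m-c+2$.

If it is at least two, fix $x_0$ and set $Y_0=Y(x_0)$. There is $S_0\in E(x_0)$
with $b(S_0,Y_0)=0$ and $b(S_0,\cdot)\neq 0$. Then for every $(x,S)\in E$ close
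to $(x_0,S_0)$ there is $Y_1\in T_x$ close to $Y_0$ with $b(S,Y_1)=0$, that is,
with $S\in\ker\theta_{Y_1}$. By Proposition \ref{chords}, we can apply Lemma
\ref{ruling} to $E$. Thus $G$ is $(m-c+3)$-ruled on an open subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Shrink $M$ so that $\nu$ and $q=\dim N_1$ are constant, and so that $N_1$ is
either parallel in the normal connection or nonparallel at every point.
\medskip

\noindent\emph{The parallel case.} Here $N_1^\perp$ is a constant subspace, so
after a rigid motion $f(M)\subset\R^{n+q}$. Write $\tau=\tau_1+\tau_2$, with
$\tau_1$ in $\R^{n+q}$ and $\tau_2$ orthogonal to it. Then $G_1=(f,\tau_1)$ is
a null immersion into $\R^{n+q}\oplus\R^{n+q}$, with $c=2q$. Suppose that
$G_1$ is not maximal. By Lemma \ref{vertical}, $\tau_1$ extends linearly on an
open subset, by means of maps $\eta,\xi$ with values in $\R^{n+q}$. The same
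maps extend $\tau$, and $(i)$ holds. If $G_1$ is maximal, then Proposition
\ref{dichotomy} gives an open subset where
\begin{equation}\label{parallel}
\nu\geq n-2q\quad\mbox{or}\quad f\;\mbox{is $r$-ruled with}\;\;r\geq n-2q+3.
\end{equation}
Thus $(ii)$ or $(iii)$ holds.
\medskip

\noindent\emph{The nonparallel case.} Now $e=p-q\geq 1$. For $Y$ in an open
dense subset of each tangent space, the subspace
$$
R_Y=\{\mu\in N_1^\perp:\pa_Y\mu\in N_1^\perp\}
$$
has dimension at most $e-1$. (The condition does not depend on how $\mu$ is
extended to a section of $N_1^\perp$.) We assume that $(iii)$ holds on no open
subset and prove $(iv)$.

The bundle $K=T\oplus(0\oplus N_1^\perp)$ is admissible for $G=(f,\tau)$,
because the derivatives of sections of $N_1^\perp$ are normal to $f$. It has
rank $n+e$, and $K^\perp/K$ has rank $2q$. The kernel of $\pi$ on
$\ker\varphi_Y$ is $0\oplus R_Y$. Hence, for generic $Y$,
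\begin{equation}\label{count}
\dim\pi(\ker\varphi_Y)\geq(n+e-2q)-(e-1)=n-2q+1\geq n-2p+3.
\end{equation}
By Corollary \ref{singular}, we can shrink $M$ so that $\tau$ extends in the
singular sense.

Next, let $\hat M^{n+e}$ be the total space of $N_1^\perp$ and define
$$
\hat G\colon\hat M\to\V,\qquad\hat G(x,\mu)=(f(x),\tau(x)+\mu).
$$
This is a null immersion with $c=2q$, again because the derivatives of sections
of $N_1^\perp$ are normal. Its tangent spaces project onto those of $f$ with
kernel $0\oplus N_1^\perp$. Suppose that $\hat G$ is maximal, and let
$\hat\theta$ be its form. Choose $\hat Y\in T\hat M$ at which
$\rank\hat\theta_{\hat Y}$ is maximal and whose projection $Y\in TM$ satisfies
$\dim R_Y\leq e-1$. We have $(0,\mu)\in\ker\hat\theta_{\hat Y}$ if and only if
$\mu\in R_Y$. So, as in \eqref{count},
$$
\dim\pi(\ker\hat\theta_{\hat Y})\geq n-2p+3.
$$
Let $\hat Y$ vary along a local section of the submersion $T\hat M\to M$. After
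shrinking, the subspaces $\pi(\ker\hat\theta_{\hat Y})$ form a subbundle $D$ of
$f_*TM$. By Proposition \ref{chords} we have $f(x)+Z\in f(M)$ for all small
$Z\in D(x)$, locally uniformly in $x$. Then Lemma \ref{ruling} gives $(iii)$,
contrary to our assumption.

Therefore $\hat G$ has an extension field $\lambda$ that is not tangent to
$\hat G$ at some point $(x_0,\mu_0)$. The argument of Lemma \ref{vertical}
shows that $\pi\lambda$ is not tangent to $f$ there. Let $\delta$ be a local
section of $N_1^\perp$ with $\delta(x_0)=\mu_0$. Then $\lambda\circ\delta$ is
an extension field of $\hat G\circ\delta=(f,\tau+\delta)$. Hence $\tau+\delta$
extends linearly near $x_0$, and $(iv)$ holds.
\end{proof}

\subsection{The second local result}

\begin{proof}[Proof of Theorem \ref{nullity}]
Let $G=(f,\tau)$, and assume that $\tau$ extends linearly on no open subset.
Shrinking $M$ as needed, we construct subbundles
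$$
T\supset\Theta\supset\Theta_0\supset\Theta_1,
$$
the last one contained in the relative nullity of $f$, and bound each
codimension. Let $w\leq p$ be the rank of the null subbundle
$\Omega=\Sal(\theta)\cap\Sal(\theta)^\perp$ of $W$.
\medskip

\noindent\emph{Step 1.} The form induced by $\theta$ with values in
$\Sal(\theta)/\Omega$ is flat, and this quotient is nondegenerate of dimension
at most $2(p-w)$. Let
$$
\Theta=\{S\in T:\theta(S,T)\subset\Omega\}
$$
be its kernel. By Lemma \ref{nondeg}, there is $u\leq p-w$ with
$\dim T/\Theta\leq 2(p-w)-u+\mac{u}$. Since $\mac{u}-u$ is nondecreasing,
\begin{equation}\label{one}
\dim T/\Theta\leq(p-w)+\mac{(p-w)}.
\end{equation}

\noindent\emph{Step 2.} Let $\tilde\Omega\subset T^\perp$ be the preimage of
$\Omega$. It is null and orthogonal to the second derivatives of $G$. Hence,
for $v,v'\in\Gamma(\tilde\Omega)$, the expression $\<v,\pa_Yv'\>$ is tensorial,
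skew-symmetric in $v,v'$, and zero if $v'\in\Gamma(T)$. So it defines a
skew-symmetric form $\kappa_Y$ on $\Omega$. For $S,S'\in\Gamma(\Theta)$ set
$$
\omega_{S,S'}(X,Y,Z)=\kappa_Y(\theta(X,S),\theta(Z,S'))
=\<\pa_XS,\pa_Y\pa_ZS'\>.
$$
This is symmetric in $Y,Z$, because $\pa_{[Y,Z]}S'\in\tilde\Omega$. Since
$\omega_{S,S'}(X,Y,Z)=-\omega_{S',S}(Z,Y,X)$, it is also symmetric in $X,Y$.
Thus $S\mapsto\omega_{S,\cdot}$ is a linear map
$\Theta\to S^3T^*\otimes\Theta^*$. The contraction of $\omega_{S,\cdot}$ with
$X$ depends only on $\theta(X,S)\in\Omega$, and does so linearly. Hence the map
takes values in $L^{(1)}$ for a subspace $L\subset S^2T^*\otimes\Theta^*$ of
dimension at most $w$. By Lemma \ref{macaulay}, its kernel $\Theta_0$ satisfies
\begin{equation}\label{two}
\dim\Theta/\Theta_0\leq\mac{w}.
\end{equation}

\noindent\emph{Step 3.} Let $K\subset\tilde\Omega$ be spanned by $T$ and the
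derivatives of the sections of $\Theta_0$. By the definition of $\Theta_0$, all
the forms $\kappa_Y$ vanish on $K/T$, so $K$ is admissible. Choose a vector
field $Y$ that is regular both for its form $\varphi$ and for
$\varphi|_{T\times T}$, and set $D=T\cap\ker\varphi_Y$. If $\ell=\rank K/T$,
then
$$
\dim K/D\leq\ell+(2p-2\ell)\leq 2p.
$$
Since $\Theta_0\subset D$, the map $\Theta_0\to K/D$ given by
$S\mapsto\pa_YS\bmod D$ is a tensor. Its kernel $\Theta_1$ satisfies
\begin{equation}\label{three}
\dim\Theta_0/\Theta_1\leq 2p.
\end{equation}
Take $S\in\Gamma(\Theta_1)$ and a vector field $X$. Using that
$\pa_{[X,Y]}S\in K$, and then Lemma \ref{moore} for $\varphi|_{T\times T}$, we
obtain
$$
\varphi(Y,\pa_XS)=\varphi(X,\pa_YS)\in\varphi(X,D)\subset\varphi_Y(T).
$$
Therefore $\pa_XS\in T+\ker\varphi_Y$. By Corollary \ref{kernel} and our
assumption on $\tau$, the subspace $\pi(\ker\varphi_Y)$ is tangent to $f$.
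Hence so is $\pi(\pa_XS)$, which means that $\alpha(X,S)=0$.

Thus $\nu\geq\dim\Theta_1$. Adding \eqref{one}, \eqref{two} and \eqref{three},
and using \eqref{super}, we get
$$
n-\nu\leq(p-w)+\mac{(p-w)}+\mac{w}+2p\leq\mac{p}+3p.\qedhere
$$
\end{proof}

\section{The global result}

The following lemma is proved by transporting information along the nullity,
as in \cite{DG}, \cite{FG} and \cite{DJ}.

\begin{lemma}\label{transport}
Let $\tau$ be an infinitesimal bending of $f\colon M^n\to\R^{n+p}$, where $M^n$
is compact and $n>2p$. Then at each point either $\Sal(\theta)^\perp\subset W$
contains a nonzero null vector or $\rank\theta_Y\leq 2p-3$ for all $Y$.
\end{lemma}

\begin{proof}
The set $\mathcal U$ where both conditions fail is open. On it $\Sal(\theta)$
is nondegenerate, so $\dim\Nul(\theta)\geq n-2p>0$ by Lemma \ref{nondeg}.
Suppose that $\mathcal U\neq\emptyset$, and let $\mathcal U_0\subset\mathcal U$
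be the open subset where $\dim\Nul(\theta)$ is minimal. On $\mathcal U_0$ the
bundle $T$ is constant in the directions of $\Nul(\theta)$. Hence, for sections
$S,S'$ of $\Nul(\theta)$ and any vector field $X$,
$$
\pa_X\pa_SS'=\pa_S\pa_XS'+\pa_{[X,S]}S'\in T,
$$
that is, $\pa_SS'\in\Nul(\theta)$. So $\Nul(\theta)$ is integrable, and $G$ and
$f$ map its leaves onto open subsets of affine subspaces.

Take $x_0\in\mathcal U_0$ and a section $S$ of $\Nul(\theta)$ near $x_0$ that
is constant along the leaves, with $S(x_0)\neq 0$. Set $h_t(x)=\exp_x(tS(x))$
and $\gamma(t)=h_t(x_0)$. The curve $f\circ\gamma$ is a straight line as long
as $\gamma$ stays in $\mathcal U_0$. By compactness, there is a first $b>0$
with $\gamma(b)\notin\mathcal U_0$. For $0\leq t<b$ and $x$ near $x_0$ we have
$G(h_t(x))=G(x)+tS(x)$ and $T_{h_t(x)}=T_x$. A local section $Z$ of $T$ is then
also a section of $h_t^*T$, and differentiating it gives
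$$
\theta_{\gamma(t)}(X+t\pa_XS,Z)=\theta_{x_0}(X,Z)\quad\mbox{for}\;\;
X,Z\in T_{x_0}=T_{\gamma(t)},
$$
where the subscripts indicate base points. By continuity, this holds for
$t=b$. If $X+b\pa_XS=0$, then $X\in\Nul(\theta_{x_0})$, so $\pa_XS=0$ and
$X=0$. Thus $X\mapsto X+b\pa_XS$ is invertible. It follows that
$\Sal(\theta)$, $\dim\Nul(\theta)$ and the maximal rank of the maps $\theta_Y$
are the same at $\gamma(b)$ as at $x_0$. Hence $\gamma(b)\in\mathcal U_0$,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
We shrink $M$ as in the proof of Theorem \ref{main}, which settles the case
where $N_1$ is nonparallel. If $N_1$ is parallel of rank $q<p$, then either
$\tau$ extends linearly or \eqref{parallel} holds. In the latter case $f$ has
rulings of dimension at least $n-2p+3$, unless $q=p-1$ and $\nu=n-2p+2$.

It remains to consider $N_1^\perp=0$. We may assume that the maximal rank of
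$\theta_Y$, the dimension of $\Sal(\theta)^\perp$ and the signature of its
metric are constant. If $\rank\theta_Y\leq 2p-3$, we apply Corollary
\ref{singular} to $K=T$. Otherwise, by Lemma \ref{transport}, the bundle
$\Sal(\theta)^\perp$ has a nowhere vanishing local null section $\zeta$. By
Lemma \ref{vertical}, $\pi$ is injective on $K_\zeta$. Hence
$$
\dim\pi(\ker\varphi_Y)\geq(n+1)-(2p-2)=n-2p+3,
$$
and we apply Corollary \ref{singular} to $K_\zeta$.
\end{proof}

\section{Examples}

We first give a criterion for a bending to be genuine. Its hypothesis is an
open condition, and is preserved by taking products and cylinders.

\begin{lemma}\label{genuine}
If $\Sal(\theta)=W$ at every point, then $\tau$ is genuine.
\end{lemma}

\begin{proof}
Suppose that $(F,\tilde\tau)\colon\tilde M^{n+\ell}\to\V$ extends $(f,\tau)$ in
the singular sense over an open subset of $M^n$. Its first and second
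derivatives span a subspace of dimension at least $n+2p$ at the points of
$M^n$, and hence at nearby points outside $M^n$. At the latter the map is a
null immersion. So, by \eqref{second}, this subspace is orthogonal to one of
dimension $n+\ell$. This is impossible, since $\dim\V=2n+2p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
$(a)$ The paraboloid $f_0(x,y)=(x,y,(x^2+y^2)/2)$ has the infinitesimal bending
$$
\tau_0=\Big(-\frac{x^2y}{2}-\frac{y^3}{6},\;
-\frac{xy^2}{2}-\frac{x^3}{6},\;xy\Big).
$$
At the origin, the derivatives $\pa_x^2$ and $\pa_x\pa_y$ of $(f_0,\tau_0)$ span
$W$. Take the product of $p$ copies of a neighborhood of the origin with
$\R^{n-2p}$. The product bending is genuine by Lemma \ref{genuine}, and
$\alpha(X,X)=0$ only if $X$ is tangent to $\R^{n-2p}$.
\medskip

\noindent $(b)$ Let $e(u)=(1,u,u^2,u^3,u^4)$, and endow $\R^5$ with the form of
signature $(3,2)$ for which $\<e(u),e(v)\>=(u-v)^4$. Then
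$\<e^{(i)},e^{(j)}\>=0$ for $i+j\leq 3$, and $\<e'',e''\>=24$. Let $k=2p-2$,
and let $\V$ be the orthogonal sum of $k$ copies of $\R^5$, where the form on
the $i$-th copy is multiplied by $(-1)^i$. Write $e_i$ for $e(u_i)$ placed in
the $i$-th copy. Then
$$
G=\sum_{i=1}^kt_ie_i,\qquad t_i>0,\quad\sum_{i=1}^ku_i=0,
$$
is a null immersion of dimension $n=4p-5$, and $\V$ has signature $(n+p,n+p)$.
The $e_i$ and $e_i'$ span a null bundle $K\supset T$ of rank $n+1$. The first
and second derivatives of $G$ span $K^\perp$. Indeed, we obtain all the $e_i'$
and all the sums $t_ie_i''+t_je_j''$ with $i\neq j$, and $k\geq 3$.

Thus any extension field has the form $\lambda=\sum(a_ie_i+b_ie_i')$. The
condition $\<\pa_X\lambda,\pa_X\lambda\>=0$ for
$X=\pa/\pa u_i-\pa/\pa u_j$ reads $(-1)^ib_i^2+(-1)^jb_j^2=0$. Since this holds
for all $i\neq j$, all the $b_i$ vanish. Hence $G$ is maximal.

Fix a point $x_0$, and split $\V$ as the sum of two null subspaces, the first
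one containing $K(x_0)$. The form identifies the second with the dual of the
first. Choosing a Euclidean product on the first, we can write $G=(f,\tau)$
near $x_0$, where $\tau$ is an infinitesimal bending of an immersion $f$ into
$\R^{n+p}$ and $\pi$ is injective on $K$. By maximality, $\tau$ nowhere extends
linearly. Moreover $N_1^\perp=0$, because $0\oplus N_1^\perp$ is orthogonal to
$K^\perp$ and hence lies in $K$.

The vectors $t_ie_i'$ are congruent modulo $T$ and generate $K/T$. So their
images under $\pi$ have a common normal component $\eta\neq 0$. For
$X=\sum X_i\pa/\pa u_i$ with $\sum X_i=0$ we have
$$
\alpha(\pa/\pa t_i,\pa/\pa t_j)=0,\qquad
\alpha(\pa/\pa t_i,X)=(X_i/t_i)\,\eta.
$$
Hence $\<\alpha,\eta\>$ has signature $(k-1,k-1)$ and a kernel of dimension
one. Therefore $\nu\leq 1<n-2p$, and any ruling has dimension at most
$k=n-2p+3$. For larger $n$ we take cylinders, to which the same argument
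applies.
\medskip

\noindent $(c)$ Let $L=L_p$ and $C=C_p$ be as in \eqref{lex}, regarded as spaces
of symmetric bilinear and trilinear forms on $V=\R^d$. Set
$E=V\oplus C\oplus L$, and define $f\colon V\oplus C\to E$ and
$\tau\colon V\oplus C\to E^*$ by
$$
f(x,c)=(x,\,c,\,c(x,\cdot,\cdot)),
$$
$$
\tau(x,c)(y,c',b)=\tfrac12c(x,x,y)+\tfrac16c'(x,x,x)-\tfrac12b(x,x).
$$
We identify $E^*$ with $E$ by any Euclidean product. Then $f$ has dimension
$d+\mac{p}$ and codimension $p$. For a tangent vector $Z=(\dot x,\dot c)$,
\begin{align*}
\<f_*Z,\tau_*Z\>={}&\tfrac12\dot c(x,x,\dot x)+c(x,\dot x,\dot x)
+\tfrac12\dot c(x,x,\dot x)\\
&-\dot c(x,x,\dot x)-c(\dot x,x,\dot x)=0,
\end{align*}
so $\tau$ is an infinitesimal bending. At the origin $W=L\oplus L^*$, and
$$
\theta((X,c),(X',c'))=\big(c(X',\cdot,\cdot)+c'(X,\cdot,\cdot),\;
b\mapsto-b(X,X')\big).
$$
Since the derivatives of the elements of $C$ span $L$, we have
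$\Sal(\theta)=W$. By Lemma \ref{genuine}, $\tau$ is genuine near the origin.

The immersion $f$ is the graph of a quadratic map whose Hessian is the first
component above. If $(X,c)$ lies in its kernel, then $c=0$ and
$c'(X,\cdot,\cdot)=0$ for all $c'\in C$. As $C$ involves all $d$ variables,
$X=0$. Hence $\nu=0$, and cylinders give the examples of larger dimension.

Finally, $d+\mac{p}$ equals $13,15,17,20$ for $p=6,7,8,9$. For $p\geq 10$ we
have $k\geq 4$ in \eqref{macdef}, whence $\mac{p}\geq 2p-1$. So
$d+\mac{p}>2p$ for all $p\geq 6$.
\end{proof}

\begin{remark}\label{nine}
For $p=6$, the example in $(c)$ has $n=13$, $V=\R^3$, and $C$ is the
ten-dimensional space of all cubic forms. Let $R$ be a tangent subspace on
which $\alpha$ vanishes. If $R$ contains a vector $(X,c')$ with $X\neq 0$, then
$c(X,\cdot,\cdot)=0$ for all $c\in R\cap C$, so $\dim R\leq 4+3$. Otherwise
$R\subset C$. Hence rulings have dimension at most $10=n-2p+9$. Products with
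paraboloids and Euclidean factors then give, for all $n>2p\geq 12$, genuine
bendings with $\nu=n-2p-1$ and no rulings of dimension larger than $n-2p+9$.
\end{remark}

\end{document}
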